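\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Locally convex ancient solutions of the affine normal flow]
{Classification of locally convex ancient solutions of the planar affine normal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete, immersed, locally convex ancient solutions of the planar affine normal flow with finite total curvature. Apart from translating parabolas, they form one finite-dimensional family for each turning number in the closed case, and one for each total curvature $k\pi$, $k\geq2$, in the non-compact case.
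\end{abstract}

\maketitle

\section{Introduction}
Let $\cC$ be either $\Sp$ or $\R$. A smooth immersion $X:\cC\to\R^2$ is called \emph{locally convex} if its curvature $\kappa$ is positive, and \emph{complete} if it is closed or both of its ends have infinite Euclidean length. Self-intersections are allowed. The \emph{total curvature} $\Theta$ is the angle through which the tangent turns. We write $s$ for the affine arc-length, whose element is $\kappa^{1/3}$ times the Euclidean one, and $\fn=X_{ss}$ for the affine normal.

A smooth family $X:\cC\times(-\infty,T)\to\R^2$ of complete locally convex curves is an \emph{ancient solution} of the affine normal flow if
\begin{equation}\label{flow}
\partial_tX=3\fn .
\end{equation}
The factor $3$ only fixes a convenient unit of time. Equation \eqref{flow} says that each point moves with normal speed $3\kappa^{1/3}$ and keeps its tangent direction; in particular, $\Theta$ is constant in time. Two ancient solutions are \emph{equivalent} if they agree for all sufficiently negative times after a time-independent reparametrization, a time translation, and a map in $SL(2)\ltimes\R^2$. The \emph{rescalings} $X\mapsto\lambda^{3/4}X(\cdot,t/\lambda)$, $\lambda>0$, act on the equivalence classes.

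Under this flow a convex closed curve contracts to a point with an elliptic limiting shape, by the work of Sapiro and Tannenbaum \cite{ST} and Andrews \cite{A96}. Loftin and Tsui \cite{LT} showed that convex ancient solutions in $\R^n$, $n\geq3$, are ellipsoids or paraboloids. In the plane, S.~Chen \cite{Chen} and Ivaki \cite{Iv} proved that compact convex ancient solutions are contracting ellipses. For the speeds $\kappa^\alpha$ with $\alpha<\frac13$, Choi and Sun \cite{CS1,CS2} found that the closed convex ancient solutions form finite-dimensional families emanating from shrinkers. For curve shortening, Angenent and You \cite{AY} constructed immersed ancient solutions of finite total curvature, and Choi, Seo, Su and Zhao \cite{CSSZ} classified the embedded ones. The forward evolution of immersed locally convex curves by powers of the curvature is studied in \cite{LPT}.

We remove both embeddedness and compactness from the theorem of Chen and Ivaki.

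\begin{thmmain}
Let $X$ be a complete locally convex ancient solution of the planar affine normal flow with $\Theta<\infty$.
\begin{enumerate}
\item Suppose that $X$ is closed, with turning number $m$. As $t\to-\infty$, the curves $|t|^{-3/4}X(\cdot,t)$ converge smoothly to an $m$-fold covered ellipse. The space of equivalence classes with turning number $m$ is homeomorphic to
\[
\mathbb{C}^{2m-2}/\Sp,\qquad e^{i\alpha}\cdot(z_j)=(e^{ij\alpha}z_j),\quad 0<j<2m,\ j\neq m,
\]
and the origin corresponds to the contracting $m$-fold ellipse.
\item Suppose that $X$ is not closed. Then $\Theta=k\pi$ for an integer $k\geq1$, and if $k=1$, then $X$ is a translating parabola.
\item For each $k\geq2$ there are a number $\beta_k\in(0,\frac12)$ and a complete non-compact curve $\Gamma_k$ of total curvature $k\pi$ such that
\[
|t|^{A_k}\Gamma_k,\quad t<0,\qquad A_k=\diag\left(\tfrac34-\tfrac{\beta_k}2,\ \tfrac34+\tfrac{\beta_k}2\right),
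\]
is an ancient solution. If $X$ is not closed and $\Theta=k\pi$, then, after a fixed map in $SL(2)$, the curves $|t|^{-A_k}X(\cdot,t)$ converge locally smoothly to $\Gamma_k$ as $t\to-\infty$. The space of equivalence classes of such solutions is homeomorphic to $\R^{2k-4}$, and the origin corresponds to $|t|^{A_k}\Gamma_k$.
\end{enumerate}
In \textup{(1)} and \textup{(3)}, rescaling by $\lambda$ corresponds to multiplication by $\lambda$.
\end{thmmain}

Curves converge in their affine arc-length parametrizations. The spaces of solutions are identified with unstable manifolds in Section \ref{sec:proof}, and this defines their topology. For closed curves $\Theta<\infty$ is automatic, and the case $m=1$ is the theorem of \cite{Chen,Iv}. Up to equivalence there are exactly three solutions with $\Theta<3\pi$: the parabola, the ellipse and the one generated by $\Gamma_2$. At $\Theta=3\pi$ solutions that are not self-similar appear. We do not treat curves with inflection points or with $\Theta=\infty$. The latter class contains families of arbitrarily large dimension, namely the universal covers of the solutions in (1).

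The proof is based on the affine curvature $\mu$. Two Harnack estimates give $0\leq\mu\leq1/|t|$ without any assumption at spatial infinity beyond those above, and they make the rescaled solution precompact. For closed curves a monotone quantity identifies the backward limit. For non-compact curves we instead show that the ends determine a pair of coordinate axes, and we count the zeros of two Jacobi fields, one of which is attached to these axes. This identifies the limit and forces $\Theta\in\pi\mathbb{Z}$. Finally, each limit is a hyperbolic fixed point of a renormalization map, whose index is computed by Sturm theory.

\section{Affine differential setting}
Write $[\cdot,\cdot]$ for the determinant, $\theta$ for the tangent angle, $v=\kappa^{1/3}$ and $\ft=X_s$. Then $[\ft,\fn]=1$, and the affine curvature is defined by $\ft_{ss}=-\mu\ft$. In terms of $\theta$,
\[
\ft=v^{-1}(\cos\theta,\sin\theta),\qquad ds=v^{-2}d\theta,\qquad \mu=v^3(v_{\theta\theta}+v).
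\]

\begin{lemma}\label{lem:ev}
Along \eqref{flow} we have
\begin{equation}\label{ev}
\partial_t\,ds=-2\mu\,ds,\qquad \ft_t=-\mu\ft,\qquad \fn_t=-\mu_s\ft+\mu\fn,\qquad \mu_t=\mu_{ss}+4\mu^2 .
\end{equation}
If $s$ is measured from a fixed base point of $\cC$, then $\mu$, as a function of $(s,t)$, satisfies
\begin{equation}\label{E}
\mu_t=\mu_{ss}+2\Big(\int_0^s\mu\Big)\mu_s+4\mu^2 .
\end{equation}
Conversely, a smooth solution of \eqref{E} on $s\in\R$ that is bounded on compact time intervals comes from a solution of \eqref{flow}, unique up to reparametrization and $SL(2)\ltimes\R^2$.
\end{lemma}
\begin{proof}
For a fixed parameter $x$ we have $ds=[X_x,X_{xx}]^{1/3}dx$. Differentiation gives the first formula, and so $\partial_t\partial_s=\partial_s\partial_t+2\mu\partial_s$. Applying this to $X$, $\ft$ and $\fn$ gives the other three. A fixed point of $\cC$ moves by $\dot s=-2\int_0^s\mu$, which gives \eqref{E}. Conversely, use the trajectories of this ordinary differential equation as the points of $\cC$. The first and last equations of \eqref{ev} are then the integrability conditions for the linear system that prescribes the $s$- and $t$-derivatives of $(X,\ft,\fn)$.
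\end{proof}

Since $\ft_t=-\mu\ft$, we may label the points of $\cC$ by $\theta$, and
\begin{equation}\label{veq}
v_t=\mu v=v^4(v_{\theta\theta}+v).
\end{equation}
In Sections \ref{sec:harnack} and \ref{sec:limit}, $X$ is a solution as in the Theorem. If $\cC=\R$, we denote the range of $\theta$ by $(a,b)$, so that $\Theta=b-a$. We translate time so that $T>0$. The constants $c,C>0$ may depend on the solution.

\section{Harnack estimates}\label{sec:harnack}
We begin with the consequences of completeness.

\begin{lemma}\label{lem:ends}
Let $\cC=\R$. At each time both ends have infinite affine length. Moreover, for $t_1<t_2<T$ we have $\int_{t_1}^{t_2}v(\theta,t)\,dt\to0$ as $\theta\to a$ or $\theta\to b$.
\end{lemma}
\begin{proof}
By reflection it suffices to treat the end $b$, and we rotate so that $b=0$. By completeness there is $x_0\geq1$ such that, for all $t\in[t_1,t_2]$, this end contains the graph of a convex function $\gamma(\cdot,t)$ over $[x_0,\infty)$, with $-1\leq\gamma_x<0$ and $\gamma_x\to0$ at infinity. Put $w=\gamma_{xx}^{1/3}>0$. Then $ds=w\,dx$, $\gamma_t=3w$ and $w^2w_t=w_{xx}$.

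Let $\underline w=\varepsilon(t-t_1)^{1/2}/x$, with $\varepsilon\in(0,2)$ so small that $\underline w<w$ at $x=x_0$. For $t>t_1$ we have $\underline w^2\underline w_t<\underline w_{xx}$. If $\underline w-w$ were positive somewhere, it would attain a positive maximum, because $\underline w\to0$ at infinity. At that point
\[
\underline w_{xx}\leq w_{xx}=w^2w_t\leq\underline w^2\underline w_t<\underline w_{xx},
\]
which is impossible. Hence $w\geq\underline w$, and the first claim follows since $t_1$ is arbitrary.

By H\"older's inequality, $\int_x^{x+1}w\leq|\gamma_x(x,t)|^{1/3}\leq1$. Thus $d(x)=\gamma(x,t_2)-\gamma(x,t_1)$ satisfies $\int_x^{x+1}d\to0$ as $x\to\infty$, by dominated convergence. Since $d'\to0$, we get $d\to0$. The support function $h=\langle X,(\sin\theta,-\cos\theta)\rangle$ satisfies $h_t=-3v$. If $\theta$ is near $0$ and $x$ is the abscissa of $X(\theta,t_1)$, convexity gives $h(\theta,t_2)\geq h(\theta,t_1)-d(x)$. Therefore $3\int_{t_1}^{t_2}v\,dt\leq d(x)\to0$.
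\end{proof}

\begin{lemma}\label{lem:comp}
Let $\tilde v$ be a smooth positive solution of \eqref{veq} on $\cC\times[t_1,t_2]$. If $v\leq\tilde v$ at $t_1$, then $v\leq\tilde v$ on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
For $\cC=\Sp$ this is the usual comparison principle. Let $\cC=\R$, $z=(v-\tilde v)_+$ and $\zeta=(\tilde v^{-3}-v^{-3})_+$. Kato's inequality gives $\zeta_t\leq3(z_{\theta\theta}+z)$. Fix a small $\delta>0$. For $\varepsilon<\delta/2$ choose a smooth $\chi_\varepsilon\geq0$ on $[a+\varepsilon,b-\varepsilon]$ that equals $\sin(\theta-a-\varepsilon)$ for $\theta\leq a+\delta$ and $\sin(b-\varepsilon-\theta)$ for $\theta\geq b-\delta$. On $[a+\delta,b-\delta]$ we take it uniformly positive and uniformly bounded in $C^2$. The function $\chi_\varepsilon''+\chi_\varepsilon$ is supported in this last interval, where $z\leq C\zeta$. Hence
\[
\frac{d}{dt}\int\zeta\chi_\varepsilon\,d\theta\leq C\int\zeta\chi_\varepsilon\,d\theta+3v(a+\varepsilon,t)+3v(b-\varepsilon,t),
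\]
with $C$ independent of $\varepsilon$. Gronwall's inequality and Lemma \ref{lem:ends} give $\zeta=0$ as $\varepsilon\to0$.
\end{proof}

For closed convex curves the next inequality follows from the Harnack estimate of Andrews \cite{A94}. We use the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{proposition}\label{prop:pos}
Either $\mu>0$ everywhere, or $X$ is a translating parabola.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:comp} to $\tilde v=\lambda^{1/4}v(\theta,t_1+\lambda(t-t_1))$, $\lambda>1$, and differentiate at $\lambda=1$. This gives $v+4(t-t_1)v_t\geq0$, and $t_1\to-\infty$ yields $\mu\geq0$. If $\mu$ vanishes somewhere at time $t_0$, then $\mu\equiv0$ for $t\leq t_0$ by the strong maximum principle. So up to time $t_0$ the solution is a translating parabola. Lemma \ref{lem:comp}, used in both directions, shows that it remains one.
\end{proof}

From now on we assume $\mu>0$. Let $\cC=\R$, fix an angle in $(a,b)$ larger than $b-\pi$, and let $s_+(t)$ be its position. The component $Y=v^{-1}\sin(b-\theta)$ of $\ft$ is positive on $[s_+,\infty)$ and solves $Y_{ss}=-\mu Y$. It is therefore concave there, and $0\leq Y_s/Y\leq1/(s-s_+)$. Since $\mu\leq-(Y_s/Y)_s$, we obtain Hille's classical bound
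\begin{equation}\label{tail}
\int_s^\infty\mu\leq\frac1{s-s_+}\qquad(s>s_+).
\end{equation}
The same holds at the other end. In particular $M(t):=\int_\cC\mu\,ds$ is locally bounded. The next estimate follows the method of Li and Yau \cite{LY}.

\begin{proposition}\label{prop:LY}
At fixed $\theta$ we have $\mu_t\geq\mu^2$.
\end{proposition}
\begin{proof}
Let $P=(\log\mu)_s$, $Q=P_s$ and $\cD=\partial_t-\partial_s^2-2P\partial_s$, with $\partial_t$ taken at fixed $\theta$. By \eqref{ev}, $(\log\mu)_t=Q+P^2+4\mu$, and
\[
\cD\mu=4\mu^2-2\mu P^2,\qquad \cD(P^2)=12\mu P^2-2Q^2,\qquad \cD Q=2Q^2+8\mu Q+6\mu P^2 .
\]
Thus $H=-(Q+\frac14P^2+3\mu)$ satisfies
\[
\cD H=-\left(\tfrac32Q^2+8\mu Q+12\mu^2+3\mu P^2\right)\leq-\tfrac16Q^2 .
\]
Where $H>0$ we have $Q^2\geq H^2+\frac12HP^2$. Let $\chi=1$ if $\cC=\Sp$. Otherwise let $\chi=\chi_0(s/R)^2$, where $\chi_0$ is a standard cutoff function and $R\geq1$. On $[t_1,t_2]$ we have $|\dot s|\leq2M\leq C$, so $|\chi_t|+|\chi_{ss}|+\chi_s^2/\chi\leq C/R$. At a positive maximum of $(t-t_1)\chi H$ we have $\cD((t-t_1)\chi H)\geq0$ and $H_s=-H\chi_s/\chi$. Dividing by $H$, we find there
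\[
(t-t_1)\chi\left(\frac H6+\frac{P^2}{12}\right)\leq1+(t-t_1)\left(\frac CR+2|P\chi_s|\right).
\]
As $2|P\chi_s|\leq\chi P^2/12+12\chi_s^2/\chi$, the maximum is at most $6+C(t_2-t_1)/R$. Letting $R\to\infty$ and then $t_1\to-\infty$ gives $H\leq0$. Hence $(\log\mu)_t=-H+\frac34P^2+\mu\geq\mu$.
\end{proof}

\begin{corollary}\label{cor:bounds}
For $t\leq-1$ we have $c/|t|\leq\sup\mu(\cdot,t)\leq1/|t|$ and $M(t)\leq C|t|^{-1/2}$.
\end{corollary}
\begin{proof}
Integrating $(1/\mu)_t\leq-1$ over $[t,0]$ gives $\mu\leq1/|t|$. The maximum principle for bounded solutions of \eqref{E} gives $1/\sup\mu(\cdot,t)\leq1/\sup\mu(\cdot,-1)+4|t|$. Next, a component $Y$ of $\ft$ has at most $\Theta/\pi+1$ zeros. The argument $\alpha$ of $Y_s+i|t|^{-1/2}Y$ satisfies
\[
\alpha_s=|t|^{-1/2}\cos^2\alpha+|t|^{1/2}\mu\sin^2\alpha\geq|t|^{1/2}\mu ,
\]
and so $|t|^{1/2}M\leq\Theta+2\pi$.
\end{proof}

\section{Self-similar solutions}\label{sec:sol}
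If $Z=(p,q)$ solves $Z''+uZ=0$ with $[Z,Z']=1$, then $F=pq$, $G=(pq)'$ and $K=p'q'$ satisfy
\begin{equation}\label{FGK}
F'=G,\qquad G'=2K-2uF,\qquad K'=-uG,\qquad G^2=1+4FK .
\end{equation}
We close this system by requiring
\begin{equation}\label{close}
u=\tfrac14-\tfrac\beta2G .
\end{equation}
A \emph{profile} is a solution of \eqref{FGK}--\eqref{close} on $y\in\R$ with $\beta\in(0,\frac12)$, $u>0$, and $u\to0$ as $y\to\pm\infty$.

\begin{proposition}\label{prop:profile}
For each $k\geq2$ there are exactly one $\beta=\beta_k$ and, up to translation, exactly one profile for which $F$ has $2k-1$ zeros. There are no other profiles. For this profile $G$ has $2k-2$ zeros and $u=O(y^{-2})$.
\end{proposition}
\begin{proof}
Parametrize the hyperboloid $G^2=1+4FK$ by
\[
F=\sinh\eta+\cosh\eta\sin\varphi,\quad G=\cosh\eta\cos\varphi,\quad 4K=\sinh\eta-\cosh\eta\sin\varphi .
\]
The system becomes
\begin{equation}\label{phase}
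\eta'=\beta\cosh\eta\cos^2\varphi,\qquad \varphi'=1-\beta\cos\varphi\,(\cosh\eta+\sinh\eta\sin\varphi).
\end{equation}
We have $\varphi'=1$ when $\cos\varphi=0$. So these levels are crossed only upwards, $\eta$ is strictly increasing, and each orbit is a graph $\varphi(\eta)$. Where $\cos\varphi\neq0$,
\begin{equation}\label{slope}
\frac{d\varphi}{d\eta}=\frac1{\beta\cosh\eta\cos^2\varphi}-\frac{1+\tanh\eta\sin\varphi}{\cos\varphi}.
\end{equation}
Along a profile, $G\to1/(2\beta)$, $F\to\pm\infty$ and $K\to0$ as $y\to\pm\infty$. Hence $\eta\to\pm\infty$, and we may assume that $\varphi$ runs from $-\pi/2$ to $\pi/2+2\pi n$ for an integer $n\geq0$, with $\cos\varphi>0$ near both ends. Then $G=F'$ has $2n$ zeros. At these zeros $F$ is alternately positive and negative, so $F$ has $2n+1$ zeros. For $\beta=\frac12$, the solution $(F,G,K)=(y,1,0)$, which describes the parabola, has the same behaviour with $n=0$.

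\emph{Uniqueness.} Suppose that two such orbits have the same $n$ and parameters $\beta<\tilde\beta\leq\frac12$. Comparing the limits of $\cosh\eta\cos\varphi$, we see that $\varphi>\tilde\varphi$ near $\eta=-\infty$ and $\varphi<\tilde\varphi$ near $\eta=+\infty$. Let $(\eta_0,\varphi_0)$ be the first intersection. If $\cos\varphi_0\neq0$, then \eqref{slope} gives $\varphi<\tilde\varphi$ just before $\eta_0$. If $\cos\varphi_0=0$, the same follows from $\eta-\eta_0\sim\frac\beta3\cosh\eta_0\,(\varphi-\varphi_0)^3$. This is a contradiction. Thus $n$ determines $\beta$, and comparison with the parabola excludes $n=0$.

Near $y=+\infty$ the functions $f=\beta F$ and $g=\beta G$ are positive, and
\begin{equation}\label{gf}
\frac{dg}{df}=\frac{g^2-\beta^2}{2fg}+\Big(1-\frac1{2g}\Big)f .
\end{equation}
The right-hand side increases with $g$, so the distance between two positive solutions is non-decreasing. Hence at most one solution tends to $\frac12$, and $\beta$ determines the profile.

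\emph{Existence.} Let $0<\beta\leq\frac12$ and consider the region
\begin{equation}\label{region}
f\geq1,\qquad \tfrac12-\tfrac1{4f^2}\leq g\leq\tfrac12 .
\end{equation}
The right-hand side of \eqref{gf} is non-negative on the upper edge and at most $\frac1{4f}-\frac1{2f}<0$ on the lower edge. So solutions stay in the region as $f$ decreases to $1$. A subsequential limit of the solutions with $g(N)=\frac12$, $N\to\infty$, stays in \eqref{region} for all $f\geq1$. By uniqueness and compactness it depends continuously on $\beta$.

At $f=1$ we have $F\geq2$ and $2\sinh\eta\geq F-1/F$, so $\eta>\frac12$. We take $\varphi\in(-\frac\pi2,\frac\pi2)$ there; then $\varphi\to\frac\pi2$ as $y\to\infty$. Follow this orbit of \eqref{phase} backwards. It reaches $\eta=0$, since otherwise $\cos^2\varphi$ would be integrable and uniformly continuous, giving both $\cos\varphi\to0$ and $\varphi'\to1$. Let $\varphi_*(\beta)$ be the value of $\varphi$ at $\eta=0$. It is continuous in $\beta$ because $\eta$ is strictly increasing, and $\varphi_*(\frac12)=0$. Crossing $0\leq\eta\leq\frac12$ takes a $y$-interval of length at least $1/(4\beta)$, on which $\varphi'\geq1-2\beta$ and $\varphi<\frac\pi2$. Hence $\varphi_*(\beta)\to-\infty$ as $\beta\to0$.

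For $n=k-1\geq1$ choose $\beta\in(0,\frac12)$ with $\varphi_*(\beta)=-n\pi$. The orbit is then invariant under the symmetry $(y,\eta,\varphi)\mapsto(-y,-\eta,-2n\pi-\varphi)$ of \eqref{phase}. So $u=O(y^{-2})$ at both ends by \eqref{region}, and $\varphi$ increases in total by $\pi+2\pi n$. Finally, suppose that $u(y_0)\leq0$. Then $G\geq1/(2\beta)>1$ and $FK>0$ at $y_0$, and by symmetry we may assume $F(y_0)>0$. Then $G'=2K-2uF>0$, and all these inequalities persist for $y>y_0$. This contradicts $G\to1/(2\beta)$.
\end{proof}

We place $y=0$ at the last but one zero of $F$, where $G=-1$, and write $u_k$ for the resulting function $u$. With $f=\beta F$, equations \eqref{FGK} and \eqref{close} give
\begin{equation}\label{ueq}
f=\frac y2-2\int_0^yu,\qquad u''-fu'+4u^2-u=0 .
\end{equation}
Let $Z=(p,q)$ solve $Z''+u_kZ=0$ with
\begin{equation}\label{Z0}
Z(0)=(0,-1),\qquad Z'(0)=(1,K(0)).
\end{equation}
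Then $pq=F$, by uniqueness for the linear system \eqref{FGK}. Define $\Gamma_k=A_k^{-1}(fZ-3Z')$.

\begin{lemma}\label{lem:Gamma}
The curves $|t|^{A_k}\Gamma_k$ form a complete ancient solution with $\Theta=k\pi$ and $\mu=|t|^{-1}u_k(|t|^{-1/2}s)$. The point $y=0$ has tangent angle $b-\pi$.
\end{lemma}
\begin{proof}
From $[Z,Z']=1$ we get $(-p,q)=-GZ+2FZ'$. Hence
\[
A_kZ=(f'+3u)Z+fZ'=(fZ-3Z')',
\]
that is, $\Gamma_k'=Z$. So $y$ is the affine arc-length of $\Gamma_k$ and $u_k$ is its affine curvature. If $y$ moves by $\dot y=f(y)/|t|$, then
\[
\partial_t\big(|t|^{A_k}\Gamma_k(y)\big)=|t|^{A_k-1}(fZ-A_k\Gamma_k)=3|t|^{A_k-1}Z'=3\fn .
\]
The curve is complete because $|Z|^2\geq2|F|\to\infty$. Since $(\log|q/p|)'=1/F\sim2\beta/y$, the tangent becomes vertical at both ends. In between it is parallel to a coordinate axis exactly $2k-1$ times. This gives the remaining claims.
\end{proof}

\section{The backward limit}\label{sec:limit}
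Fix a base point and put, for $t\leq-1$,
\[
\tau=-\log|t|,\quad y=|t|^{-1/2}s,\quad u=|t|\mu,\quad Z=|t|^{-1/4}\ft,\quad f=\frac y2-2\int_0^yu .
\]
Then $Z_{yy}=-uZ$, $[Z,Z_y]=1$, and
\begin{equation}\label{resc}
u_\tau=u_{yy}-fu_y+4u^2-u .
\end{equation}
Along a point with fixed $\theta$,
\begin{equation}\label{frame}
\frac{dy}{d\tau}=f,\qquad \frac{dZ}{d\tau}=\big(\tfrac14-u\big)Z,\qquad \frac{dZ_y}{d\tau}=-u_yZ+\big(u-\tfrac14\big)Z_y .
\end{equation}
By Corollary \ref{cor:bounds}, $c\leq\sup u\leq1$, and interior estimates for \eqref{E} bound all $y$-derivatives of $u$. So along any sequence $\tau_n\to-\infty$, a subsequence of $u(\cdot,\cdot+\tau_n)$ converges locally smoothly to a solution of \eqref{resc} defined for all $\tau\in\R$.

For closed curves we use a monotone quantity that appears in the work of Ni and Zhu \cite{NZ}.

\begin{proposition}\label{prop:closed}
Let $X$ be closed, with turning number $m$ and affine length $L(t)$. Then $L\to\infty$ and $L^2\mu\to(2\pi m)^2$ uniformly as $t\to-\infty$.
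\end{proposition}
\begin{proof}
By \eqref{ev}, $L'=-2M$ and $M'=2\int\mu^2ds$. Corollary \ref{cor:bounds} gives $L\leq C|t|^{1/2}$, and Sturm comparison for $\ft_{ss}=-\mu\ft$ gives $L\geq\pi|t|^{1/2}$. The scale invariant quantity $LM>0$ satisfies
\[
(LM)'=2\Big(L\int\mu^2ds-M^2\Big)\geq0,
\]
so it converges as $t\to-\infty$. It is thus constant on each limit of $u$, and equality in the Cauchy--Schwarz inequality shows that the limit is independent of $y$. After normalizing $(Z,Z_y)$ at $y=0$ by $SL(2)$, the curves $Z$ converge to a closed solution of $Z_{yy}=-uZ$ that winds $m$ times. Its period is $2\pi m/\sqrt u$, which is the claim.
\end{proof}

In the rest of this section $\cC=\R$. We have $|f-y/2|\leq C_0$ by Corollary \ref{cor:bounds}. By \eqref{frame}, every point with fixed $\theta$ therefore satisfies
\begin{equation}\label{trap}
\limsup_{\tau\to-\infty}|y(\tau)|\leq2C_0 .
\end{equation}
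Together with \eqref{tail} and the derivative bounds, this shows that $\{u(\cdot,\tau)\}_{\tau\leq0}$ is precompact in the Banach space
\[
\cB=L^1(\R)\cap C_0(\R).
\]
In particular each limit is non-zero at all times, and hence positive by the strong maximum principle.

We now choose the base point and the axes. Let $j\geq0$ be the integer for which $a'=a+j\pi\in[b-\pi,b)$, and take a base angle $\theta_0\in(a',b)$. After a fixed map in $SL(2)$ we may assume $\theta_0=0$ and $b=\pi/2$. Such a map preserves $j$ and the property $a'=b-\pi$. The matrix with columns $Z(0,\tau)$, $Z_y(0,\tau)$ then has the form
\[
\Phi(\tau)=\begin{pmatrix}d&0\\0&1/d\end{pmatrix}\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad d=d(\tau)>0,\quad\omega=\omega(\tau).
\]
Write $Z=(p,q)$ and define $F,G,K$ as in Section \ref{sec:sol}.

\begin{lemma}\label{lem:axes}
For $\tau\leq0$, the images under $\Phi(\tau)^{-1}$ of the directions $b$ and $a'$ stay a fixed angle away from the horizontal axis. Consequently $\omega$ is bounded, and $|F|+|G|+|K|\leq Ce^{2|y|}$.
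\end{lemma}
\begin{proof}
Let $\hat Z=\Phi^{-1}Z$. Since $0<u\leq1$, we have $|\hat Z|+|\hat Z_y|\leq2e^{|y|}$. Let $\vartheta:\R\to\R$ be the increasing lift of the action of $\Phi^{-1}$ on angles, with $\vartheta(0)=0$. It commutes with translation by $\pi$, and along the curve $d\vartheta/dy=|\hat Z|^{-2}\geq\frac14e^{-2|y|}$. Both ends have infinite affine length, and the point with angle $-j\pi\in(a,b)$ has bounded $y$-coordinate by \eqref{trap}. Hence
\[
\vartheta(b)\geq c,\qquad -\vartheta(a')=\vartheta(-j\pi)-\vartheta(a)\geq c .
\]
Since $\vartheta(b)-\vartheta(a')\leq\pi$, both numbers lie in $[c,\pi-c]$. Finally, $\omega=-\cot\vartheta(b)$, and the diagonal factor of $\Phi$ cancels in $F$, $G$ and $K$.
\end{proof}

Both $J_0=f_y=\frac12-2u$ and $G$ solve the Jacobi equation
\begin{equation}\label{jac}
J_\tau=J_{yy}-fJ_y+4uJ .
\end{equation}
For $J_0$ this is \eqref{resc}. For $G$, differentiate $F_\tau+fF_y=f_yF$, which follows from \eqref{frame}, and use $G_{yy}+4uG=-2u_yF$. At $y=0$ we have $F=0$, $G=1$, $K=\omega$ and $G_y=2\omega$. Thus \eqref{frame} gives
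\begin{equation}\label{omega}
2(\log d)_\tau=J_0,\qquad 2\omega_\tau=\partial_yJ_0-J_0G_y\qquad\text{at }y=0 .
\end{equation}

We shall use the following consequence of Angenent's theorems \cite{An}. Let $J$ solve $J_t=J_{ss}+B_1J_s+B_0J$ on $\R$ for $t$ near $t_0$, where $B_0$, $B_1$, $\partial_sB_1$, $\partial_tB_1$ are bounded and $|J|\leq Ce^{Cs^2}$. Suppose that $J(\cdot,t_0)\not\equiv0$ has a multiple zero at $0$. Then there are $\delta>0$ and arbitrarily small $\varepsilon>0$ such that $J(\pm\delta,t)\neq0$ for $|t-t_0|\leq\varepsilon$, the zeros in $(-\delta,\delta)$ at the times $t_0\pm\varepsilon$ are simple, and there are fewer of them at the later time. Equation \eqref{jac} and its limits have this form in the variables $(s,t)$. The use of zero numbers to restrict limit orbits goes back to Matano; see \cite{CM}. Here we must first show that the zero number is bounded.

\begin{lemma}\label{lem:zero}
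Let $J=J_0-\beta G$ with $\beta\in\R$, and let $J_\infty$ be a limit of $J(\cdot,\cdot+\tau_n)$ as $\tau_n\to-\infty$. If $J_\infty(\cdot,0)$ has a multiple zero at $y=0$, then it vanishes identically.
\end{lemma}
\begin{proof}
Fix $\tau_0\leq0$. Let $\Omega$ be a component of $\{J\neq0\}$ in $\R\times(-\infty,\tau_0]$ that meets $\{\tau=\tau_0\}$. Put $w=e^{-y^2/8}J\,1_\Omega$ and $I(\tau)=\int w^2dy$. By Lemma \ref{lem:axes}, $J$ and its first two $y$-derivatives are $O(e^{2|y|})$, so $I$ is bounded and we may integrate by parts. From \eqref{jac} and $|f-y/2|\leq C_0$ we get
\[
I'\leq-\int\Big(w_y^2+\frac{y^2}{16}w^2\Big)dy+C_1I,
\]
where $C_1$ is independent of $\Omega$ and $\tau_0$. In particular $I>0$ for all $\tau\leq\tau_0$, so $\Omega$ reaches every earlier time.

Given $N$ such components, the corresponding functions $w$ are orthogonal. The first $N$ eigenvalues of $-\partial_y^2+y^2/16$ have sum $N^2/4$, and therefore
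\[
\frac d{d\tau}\sum_{i=1}^N\log I_i\leq-\frac{N^2}4+C_1N .
\]
The sum is bounded above as $\tau\to-\infty$, so $N\leq4C_1$.

Points of $\{\tau=\tau_0\}$ at which $J$ has alternating signs lie in distinct components. Indeed, a path in one component joining two of them would cut off from the distant past the component of an intermediate point of the opposite sign. Hence the number $z(\tau)$ of sign changes of $J(\cdot,\tau)$ is bounded. Joining such points to an earlier time by disjoint paths in their components shows that $z$ is non-increasing. For the same reason, the number of sign changes on a half-line is non-increasing as long as $J\neq0$ at its endpoint. So $z$ is constant near $\tau=-\infty$.

If $J_\infty(\cdot,0)\not\equiv0$, Angenent's theorem gives a rectangle $[-\delta,\delta]\times[-\varepsilon,\varepsilon]$ in which $J_\infty$ loses a sign change. By $C^1$ convergence the same holds for $J(\cdot,\cdot+\tau_n)$ when $n$ is large. No sign change is gained on $|y|\geq\delta$, so $z(\tau_n+\varepsilon)<z(\tau_n-\varepsilon)$. This is a contradiction.
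\end{proof}

\begin{proposition}\label{prop:open}
We have $\Theta=k\pi$ with $k=j+1\geq2$. If the base point is moved to the angle $b-\pi$, then, as $\tau\to-\infty$, $u(\cdot,\tau)\to u_k$ in $\cB$ and $(F,G,K)$ converges locally smoothly to the corresponding profile.
\end{proposition}
\begin{proof}
We keep the base angle $\theta_0=0$ until the end of the proof. Consider a limit along $\tau_n\to-\infty$, denoted by the subscript $\infty$, and suppose that $\omega_\infty'(0)=0$. Put $\beta=\frac12-2u_\infty(0,0)<\frac12$. By \eqref{omega}, the limit of $J_0-\beta G$ has a multiple zero at $(0,0)$. By Lemma \ref{lem:zero}, the limit satisfies \eqref{close} at $\tau=0$, and $f_\infty=\beta F_\infty$ there. For $y>0$ the tangent lies in the first quadrant, so $F_\infty\geq0$. As $f_\infty\to+\infty$, we get $\beta>0$. Thus the slice $\tau=0$ of the limit is a profile, and $y=0$ is the last zero of $F_\infty$.

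The zeros of $F(\cdot,\tau)$ are the $2j+1$ points with angles $0,-\frac\pi2,\dots,-j\pi$. They remain bounded by \eqref{trap}, and all zeros of $F_\infty$ are simple because $G^2=1+4FK$. So $F_\infty(\cdot,0)$ has exactly $2j+1$ zeros. By Proposition \ref{prop:profile}, $k=j+1\geq2$ and the slice is uniquely determined. In particular $\omega_\infty(0)=K_\infty(0,0)$ is a number $\omega_*$ that depends only on $k$.

Now choose $\tau_n$ such that $\omega(\tau_n)\to\limsup_{\tau\to-\infty}\omega$, which is finite by Lemma \ref{lem:axes}. Then $\omega_\infty$ has a maximum at $0$, so the upper limit is $\omega_*$. The same argument applies to the lower limit. Hence $\omega\to\omega_*$, every limit has $\omega_\infty'=0$, and the whole family converges to the profile just found.

By \eqref{omega}, $(\log d)_\tau\to\beta_k/2>0$, so $d\to0$ as $\tau\to-\infty$. Since $\omega$ is bounded, the image under $\Phi^{-1}$ of any non-vertical direction tends to the horizontal axis. By Lemma \ref{lem:axes} the direction $a'$ must be vertical. Thus $a'=b-\pi$ and $b-a=k\pi$. Finally, the point with angle $b-\pi$ is the last but one zero of $F$, and it converges to the corresponding zero of the profile.
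\end{proof}

\section{Linearization}\label{sec:lin}
We now realize each backward limit as a fixed point $w_*$ of a renormalization map $\cR$ on a Banach manifold $\Sigma$, in the spirit of \cite{BKL}.

\subsection*{Non-compact curves}
Equation \eqref{E} can be written as
\[
\mu_t=\mu_{ss}+2\Big(\mu\int_0^s\mu\Big)_s+2\mu^2 .
\]
Both $\mu\int_0^s\mu$ and $\mu^2$ are bounded quadratic maps of $\cB$, and $\|\partial_se^{t\partial_s^2}\|\leq Ct^{-1/2}$ on $\cB$. By the standard theory of semilinear parabolic equations \cite[Chapter 3]{He}, \eqref{E} defines a local semiflow $S_t$ on $\cB$. The map $(t,\mu)\mapsto S_t\mu$ is smooth for $t>0$, and the solutions are smooth functions for $t>0$. The affine curvature of a non-compact ancient solution is an orbit of $S_t$, since it is bounded and, by \eqref{tail}, continuous in $\cB$.

Let $(\Lambda\mu)(s)=\frac14\mu(s/2)$. By Lemma \ref{lem:Gamma}, $u_k$ is a fixed point of $\Psi=\Lambda S_{3/4}$.

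\begin{lemma}\label{lem:spec}
The spectrum of $D\Psi(u_k)$ in $\{|z|\geq1\}$ consists of algebraically simple eigenvalues $4^{\lambda_0},\dots,4^{\lambda_{2k-4}}$, where $1=\lambda_0>\dots>\lambda_{2k-4}>\beta_k$. The eigenvalue $4$ has the eigenvector $u_k+\frac12yu_k'$.
\end{lemma}
\begin{proof}
We drop the index $k$ and put $\rho=\exp(-\int_0^yf)$. If $w''-fw'=h$ and $w'\in L^2(\rho\,dy)$, then integrating $(\rho w')'=\rho h$ from infinity gives
\begin{equation}\label{decay}
|w'(y)|\leq\int_0^\infty e^{-f(y)x}|h(y+x)|\,dx
\end{equation}
for large $y$, and similarly at $-\infty$. Since $u'=-\beta(K-uF)$ is bounded, \eqref{ueq} and \eqref{decay} give $u'=O(|y|^{-3})$.

\emph{The essential spectrum.} The linearization of \eqref{E} at the self-similar solution $\mu$ is
\[
\psi_t=\psi_{ss}+2\Big(\int_0^s\mu\Big)\psi_s+\Big\{8\mu\psi+2\mu_s\int_0^s\psi\Big\}.
\]
Without the term in braces, the evolution does not increase the supremum norm, nor the $L^1$ norm, because $\mu\geq0$. The term in braces contributes a compact operator to Duhamel's formula, since $\mu,\mu_s\in\cB$ and $\psi$ is bounded in $C^1$ after any positive time. As $\|\Lambda\|\leq\frac12$, the essential spectral radius of $D\Psi(u)$ is at most $\frac12$.

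The spectral subspace $E$ for $\{|z|\geq1\}$ is therefore finite-dimensional, and it consists of smooth functions. The operator $D\Psi(u)$ is the time-$\log4$ map of the linearization $\psi_\tau=\cL\psi$ of \eqref{resc}, where
\[
\cL\psi=\psi''-f\psi'+(8u-1)\psi+2u'\int_0^y\psi .
\]
So $E$ is invariant under $\cL$, and the eigenvalues of $\cL|_E$ have non-negative real part.

\emph{Reduction to a Sturm--Liouville problem.} For a smooth function $J$ put $\xi=\int_0^yJ$ and
\[
\cJ J=J''-fJ'+4uJ,\qquad \Pi J=\xi'''+4u\xi'+2u'\xi .
\]
Integration by parts gives $\int_0^y(\Pi J-\cJ J)=fJ-f'\xi$. Using this and $f'=\frac12-2u$, we find $\cL\Pi J-\Pi\cJ J=4\mathcal{S}J+2\mathcal{S}'\xi$, where $\mathcal{S}=u''-fu'+4u^2-u$. Thus, by \eqref{ueq},
\begin{equation}\label{inter}
\cL\Pi=\Pi\cJ .
\end{equation}
The operator $\cJ$ is self-adjoint in $L^2(\rho\,dy)$, and $-\cJ$ is conjugate to a Schr\"odinger operator whose potential is asymptotic to $y^2/16$. So its spectrum consists of simple eigenvalues $\lambda_0>\lambda_1>\cdots$, and the eigenfunction $\phi_i$ has exactly $i$ zeros.

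Three eigenfunctions are explicit. First, $\cJ u=u$, so $\lambda_0=1$, and $\Pi u=u+\frac12yu'$. Next, the solutions of $\xi'''+4u\xi'+2u'\xi=0$ are the quadratic forms in $(p,q)$. As $p(0)=0$, the kernel of $\Pi$ is spanned by $G=(pq)'$ and $(p^2)'$. For $J=\xi'$ in this kernel, $\cJ J=(f'\xi-f\xi')'$, which gives
\[
\cJ G=0,\qquad \cJ(p^2)'=\beta(p^2)' .
\]
The function $G$ has $2k-2$ zeros. The function $p$ has $k-1$ zeros, and $|p|$ is strictly concave away from them. So $p'$ vanishes once between consecutive zeros of $p$ and nowhere else, and $(p^2)'$ has $2k-3$ zeros. Hence
\[
\lambda_{2k-3}=\beta,\qquad\lambda_{2k-2}=0,\qquad\ker\Pi=\operatorname{span}\{\phi_{2k-3},\phi_{2k-2}\}.
\]

The map $\Pi$ is surjective on smooth functions, and $\Pi^{-1}E$ is finite-dimensional and $\cJ$-invariant by \eqref{inter}. Its elements and their first two derivatives grow at most exponentially, because $\xi$ solves a linear equation with bounded coefficients and bounded right-hand side. So $\Pi^{-1}E$ is spanned by some of the $\phi_i$, all with $\lambda_i\geq0$. It follows that $E\subset\operatorname{span}\{\Pi\phi_0,\dots,\Pi\phi_{2k-4}\}$.

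\emph{The reverse inclusion.} Let $\phi=\phi_i$ have eigenvalue $\lambda>0$. Near $+\infty$ we may assume $\phi>0$. Then $(\rho\phi')'=\rho(\lambda-4u)\phi>0$ and $\rho\phi'$ is integrable, so $\phi'<0$ there. Arguing in the same way at $-\infty$, we see that $\phi$ is bounded and $\phi'\in L^1$. By \eqref{decay}, $\phi'=O(1/|y|)$, and so $\phi''$ is bounded. Now
\[
\phi'''-f\phi''=(\lambda+f'-4u)\phi'-4u'\phi\in\cB,
\]
and \eqref{decay} gives $\phi''\in\cB$. The other two terms of $\Pi\phi$ are $O(y^{-2})$, so $\Pi\phi\in\cB$. By \eqref{inter}, $e^{\lambda\tau}\Pi\phi$ solves $\psi_\tau=\cL\psi$, whence $D\Psi(u)\Pi\phi=4^\lambda\Pi\phi$.
\end{proof}

The eigenvalue $4$ comes from time translation, and we remove it as follows. Let $M_k=\int u_k$, $\Sigma=\{w\in\cB:\int w=M_k\}$ and $w_*=u_k$. Along the semiflow $M'=2\int\mu^2>0$. So for $w\in\Sigma$ near $w_*$ there is a unique time $t(w)$ near $\frac34$, smooth in $w$, at which $M=2M_k$. Define
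\[
\cR w=\Lambda S_{t(w)}w\in\Sigma .
\]
The operators $D\cR(w_*)$ and $D\Psi(w_*)$ differ by multiples of $u_k+\frac12yu_k'$. This vector is transversal to $\Sigma$, as its integral is $M_k/2$. Hence $D\cR(w_*)$ is conjugate to the operator induced by $D\Psi(w_*)$ on the quotient by this eigenvector. We have proved the following.

\begin{corollary}\label{cor:hyp}
The fixed point $u_k$ of $\cR$ is hyperbolic, with an unstable space of dimension $2k-4$.
\end{corollary}

\subsection*{Closed curves}
Put $\ell=L/(2\pi m)$, $w=\ell^2\mu$ and $dr=\ell^{-2}dt$, and let $x\in\R/2\pi m\mathbb{Z}$ satisfy $dx=ds/\ell$. We choose the origin of $x$ at each time so that the $x$-velocity of the points of $\cC$ has mean zero. This determines $x$ up to a constant shift. By \eqref{ev},
\begin{equation}\label{circle}
w_r=w_{xx}+2\big(\partial_x^{-1}(w-\bar w)\big)w_x+4w(w-\bar w),\qquad(\log\ell)_r=-2\bar w,
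\end{equation}
where $\bar w$ is the mean of $w$ and $\partial_x^{-1}$ denotes the primitive with mean zero. As above, this defines a smooth local semiflow, now on $C(\R/2\pi m\mathbb{Z})$, and it commutes with shifts of $x$. For $w$ near $w_*=1$, let $\cR w$ be the solution at the moment when $\ell$ has been halved. Let $\Sigma$ be the set of $w$ near $1$ for which the solution of $X_{xxx}=-wX_x$, $[X_x,X_{xx}]=1$, is $2\pi m$-periodic. These curves have turning number $m$.

\begin{lemma}\label{lem:hypclosed}
Near $w_*$, the set $\Sigma$ is a smooth submanifold preserved by $\cR$. The fixed point $w_*$ of $\cR|_\Sigma$ is hyperbolic, and its unstable space is
\[
\Big\{\operatorname{Re}\sum z_je^{ijx/m}:\ 0<j<2m,\ j\neq m\Big\}\cong\mathbb{C}^{2m-2}.
\]
\end{lemma}
\begin{proof}
Consider the element of $SL(2)\ltimes\R^2$ that takes $(X,X_x,X_{xx})$ at $x=0$ to its value at $x=2\pi m$. It depends smoothly on $w$, and $\Sigma$ is the preimage of the identity. At $w=1$, where $X=(\cos x,\sin x)$, variation of constants shows that its derivative in the direction $\psi$ is the affine vector field
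\[
P\mapsto\int_0^{2\pi m}\psi(x)\big(\langle P,X(x)\rangle-1\big)X_x(x)\,dx .
\]
Its five components are equivalent to the integrals of $\psi$ against $1$, $\cos x$, $\sin x$, $\cos2x$ and $\sin2x$. So the map is a submersion, and the tangent space of $\Sigma$ consists of the functions without the modes $e^{\pm ijx/m}$, $j=0,m,2m$.

The uniqueness statement in Lemma \ref{lem:ev} shows that a curve that is closed initially remains closed. This gives the invariance of $\Sigma$ for smooth $w$, and then for all $w$ by density. On the tangent space, the linearization of \eqref{circle} is $\psi_r=\psi_{xx}+4\psi$, and $\ell$ is halved at $r=\frac12\log2$. Since $w_*$ is stationary, the variation of the stopping time does not contribute. Thus $D\cR(w_*)$ is compact, with eigenvalues $4^{1-j^2/(4m^2)}$, $j\neq0,m,2m$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}
\begin{proof}
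Part (2) follows from Propositions \ref{prop:pos} and \ref{prop:open}, and $\Gamma_k$ is given by Lemma \ref{lem:Gamma}. We prove the remaining claims of (1) and (3) together, for a fixed $m\geq1$ or $k\geq2$.

We apply the unstable manifold theorem for smooth, not necessarily invertible, maps of Banach spaces \cite[Section 5]{HPS}. Let $E^u$ be the unstable space in Corollary \ref{cor:hyp} or Lemma \ref{lem:hypclosed}. The theorem gives an arbitrarily small neighbourhood $U$ of $w_*$ in $\Sigma$ with the following properties. The points that have an infinite backward $\cR$-orbit in $U$ form a smooth open disc $W$, tangent to $E^u$ at $w_*$. This backward orbit is unique and converges exponentially to $w_*$, and $\cR^{-1}:W\to W$ is a smooth embedding.

\emph{Step 1: every ancient solution comes from $W$.} We mark a non-compact solution by the base angle $b-\pi$, and a closed solution by a choice of the coordinate $x$ in \eqref{circle}. Let $\cM$ be the set of equivalence classes of marked solutions with the given $k$ or $m$. Define the scale by $\ell=M_k/M$ or $\ell=L/(2\pi m)$, respectively. It is strictly decreasing in $t$ and tends to infinity as $t\to-\infty$. Let $w_\ell=\ell^2\mu(\ell\,\cdot)$ be the normalized affine curvature at the time when the scale is $\ell$. By Propositions \ref{prop:closed} and \ref{prop:open}, $w_\ell\to w_*$ in $\Sigma$ as $\ell\to\infty$. Since $\cR w_{2\ell}=w_\ell$, we have $w_\ell\in W$ for all large $\ell$.

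\emph{Step 2: every point of $W$ gives an ancient solution.} Let $w\in W$ and $n\in\mathbb{Z}$. Rescale $\cR^{-i}w$ to the scale $2^{n+i}$, for $i\geq0$, and join the pieces of the flow between consecutive scales. The $i$-th piece lasts for a time comparable to $4^{n+i}$. We obtain a smooth ancient solution of \eqref{E} with $|\mu|\leq C/|t|$ near $t=-\infty$, and Lemma \ref{lem:ev} gives a locally convex solution $X$ of \eqref{flow}. In the closed case its curves are closed with turning number $m$, by the definition of $\Sigma$.

In the non-compact case we must check that $X$ belongs to $\cM$. By the maximum principle $\inf\mu$ is non-decreasing, so $\mu\geq0$. By construction $\int|\mu|\,ds\leq C|t|^{-1/2}$, so \eqref{trap} holds for some $C_0$. Any compact arc of $\cC$ thus lies in $|y|\leq2C_0+1$ at a sufficiently early time. Since $u\leq C$, Sturm comparison bounds the angle through which the tangent turns on this arc. The bound is independent of the arc, and the angle is independent of time, so $\Theta<\infty$. On each end some component of $\ft$ is then positive and concave on a half-line, hence bounded away from zero. So $X$ is complete.

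Proposition \ref{prop:open} now applies to $X$, with some integer $k'$. Since $\cR^{-i}w\to u_k$, the function $u_{k'}$ is a rescaled translate of $u_k$. The curves $\Gamma_{k'}$ and $\Gamma_k$ are then affinely equivalent, so $k'=k$, and the rescaling and the translation are trivial. Let $y(\tau)$ be the position of the base point used in the construction, measured from the point with angle $b-\pi$. We have just seen that $y(\tau_i)\to0$ along a sequence $\tau_i\to-\infty$. Moreover $dy/d\tau=f$, and $f_y$ is close to $-\beta_k<0$ for small $|y|$ and very negative $\tau$. Hence $|y(\tau)|\leq|y(\tau_i)|$ for every fixed, very negative $\tau$ and all large $i$. So $y\equiv0$, and the base point is the marked one.

\emph{Step 3: the space of solutions.} Step 2 defines maps $\iota_n:W\to\cM$ with $\iota_n=\iota_{n+1}\circ\cR^{-1}$. They are injective, since $\iota_n(w)$ determines $\cR^{-i}w$ for large $i$. Their images cover $\cM$ by Step 1 and Lemma \ref{lem:ev}. We take them as charts. This makes $\cM$ a smooth manifold, which is an increasing union of open discs.

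Let $\sigma_\nu:\cM\to\cM$ be rescaling by $\lambda=4^\nu$. Near $w_*$ and for $0<\nu\leq1$, it consists of running the flow until the scale is divided by $2^\nu$ and then normalizing; in particular $\sigma_1=\cR$. Thus $\sigma$ is a continuous action of $\R$ by smooth maps, and such an action is smooth \cite{BM}. All orbits tend to $w_*$ as $\nu\to-\infty$.

Use the spectral projection of $w-w_*$ to $E^u$ as a coordinate $z$ near $w_*$. Take a Euclidean norm in which the eigenspaces are orthogonal, namely the $L^2$ norm in the closed case. Then $|\sigma_{-1}z|<|z|$ for small $z\neq0$. The function
\[
V(z)=\int_{-1}^0|\sigma_\nu z|^2d\nu
\]
has a non-degenerate minimum at $0$, and its derivative along the flow is $|z|^2-|\sigma_{-1}z|^2>0$. So a small level set $\{V=\varepsilon\}$ is a star-shaped sphere that every non-constant orbit meets exactly once. The map
\[
\sigma_\nu z\mapsto4^\nu z/|z|\quad(V(z)=\varepsilon),\qquad w_*\mapsto0,
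\]
is a homeomorphism $\cM\to E^u$ that turns rescaling by $\lambda$ into multiplication by $\lambda$. In the non-compact case the marking is canonical and $E^u\cong\R^{2k-4}$. In the closed case the homeomorphism commutes with the shifts $x\mapsto x+m\alpha$, which multiply $z_j$ by $e^{ij\alpha}$. Forgetting the marking gives $\mathbb{C}^{2m-2}/\Sp$.

\emph{Step 4: convergence of the curves.} The exponential convergence in $W$ gives $w_\ell=w_*+O(\ell^{-\delta})$ for some $\delta>0$, which may decrease below. In the non-compact case $(\ell^2)_t=-4M_k^{-1}\int w_\ell^2=-1+O(\ell^{-\delta})$, and in the closed case $(\ell^2)_t=-4\bar w_\ell=-4+O(\ell^{-\delta})$. Consequently
\[
u(0,\tau)=\tfrac14+\tfrac{\beta_k}2+O(e^{\delta\tau})\qquad\text{or}\qquad \|u-\tfrac14\|_{C^1}=O(e^{\delta\tau}),
\]
respectively. The $C^1$ estimate follows by interpolation with the derivative bounds.

In the closed case put $A=\frac34\,\mathrm{Id}$ and $\hat X=|t|^{-A}X$, so that $\hat X_y=Z$. By \eqref{frame}, the frame $(\hat X_y,\hat X_{yy})$ at a fixed base angle converges as $\tau\to-\infty$.

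In the non-compact case put $A=A_k$ and $\hat X=|t|^{-A}X$, using the axes of Section \ref{sec:limit} and the base angle $b-\pi$. There $Z=(0,-d_1)$ and $Z_y=(1/d_1,\,d_1K)$ for some $d_1(\tau)>0$. By \eqref{frame}, $|t|^{-\beta_k/2}d_1$ has a positive limit, which we make equal to $1$ by a fixed diagonal map in $SL(2)$. Since $\hat X_y=\diag(|t|^{\beta_k/2},|t|^{-\beta_k/2})Z$, Proposition \ref{prop:open} shows that $(\hat X_y,\hat X_{yy})$ at $y=0$ converges to \eqref{Z0}.

In both cases $\hat X_{yyy}=-u\hat X_y$. So $\hat X_y$ converges locally smoothly to a solution $Z_*$ of $Z_*''=-\frac14Z_*$ or of $Z_*''=-u_kZ_*$. At the base point $X_t=3|t|^{A-1}(Z_*'(0)+o(1))$. As $A$ is diagonal with positive entries, integration gives $\hat X(0)\to-3A^{-1}Z_*'(0)$. The limit of $\hat X$ is therefore the $m$-fold covered ellipse $-4Z_*'$ in the closed case, and $\Gamma_k$ in the non-compact case.
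\end{proof}

\end{document}
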